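\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{eucal}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\simpl}{\mathbf{\Delta}}
\newcommand{\Tsimpl}{\widetilde{\mathbf{\Delta}}}
\newcommand{\Tcontr}{\widetilde{\mathbf{C}}}
\newcommand{\OI}{\mathbf{OI}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\spaces}{\mathcal{S}}
\newcommand{\pre}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Ik}{\mathsf{Ik}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Grc}{\mathsf{Gr}^{\mathrm{cons}}}
\newcommand{\Grg}{\mathsf{Gr}^{\mathrm{gnd}}}
\newcommand{\Gra}{\mathsf{Gr}^{\mathrm{all}}}
\newcommand{\culf}{\mathrm{culf}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\un}{\underline}
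\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem*{untheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{noname}{8pt}{8pt}{}{}{\bfseries}{.}{5pt}{\thmnumber{#2}\thmnote{.\ #3}}
\theoremstyle{noname}
\newtheorem{blanko}[theorem]{}

\begin{document}

\title{Universal decomposition spaces for arbitrary gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hackney, Kock, and Steinebrunner lifted the universal property of quasisymmetric functions to decomposition spaces. Their theorem concerns conservative gradings in a complete decomposition space $M$ with indecomposable identities and standard zeta function, and it leaves out the multiplication. We remove these restrictions, over any topos or $\infty$-topos. For every $M$, the $M$-graded decomposition spaces with a zeta function have a terminal object, and so do those whose zeta function agrees with the counit in degree zero. The conservatively graded ones have a terminal object if and only if the identities of $M$ have only degenerate factors. When $M$ carries a compatible multiplication, these objects are also terminal among bialgebras; for quasisymmetric functions the product obtained is the quasi-shuffle. The main tool is a descent theorem for culf maps, which answers a question of the same authors.
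\end{abstract}

\maketitle

\section{Introduction}

\begin{blanko}[Quasisymmetric functions]
Gessel's quasisymmetric functions \cite{Gessel} form a Hopf algebra $\QSym$ with a basis indexed by words in positive integers. Words are comultiplied by deconcatenation and multiplied by quasi-shuffling \cite{Hoffman}. Aguiar, Bergeron, and Sottile \cite{ABS} proved that $\QSym$ is terminal among connected graded coalgebras with a zeta function, and also among connected graded Hopf algebras with a character.

Hackney, Kock, and Steinebrunner \cite{HKS} recently proved an objective version of the first statement. Coalgebras are replaced by decomposition spaces \cite{GKT1}, also called $2$-Segal spaces \cite{DK}, and coalgebra maps by spans $X\leftarrow W\to Y$ with ikeo left leg and culf right leg \cite{Godicke}. A zeta function on $X$ is recorded by a factorization $X_0\to X_\T\to X_1$ of the degeneracy $s_0$, which turns $X$ into a presheaf on an enlarged simplex category $\Tsimpl$. It is \emph{standard} if $X_\T\simeq X_1$. A \emph{grading} is a map $X\to M$ to a fixed presheaf. Write $\Grc(M)$ for the $\infty$-category of conservatively graded $2$-Segal presheaves and graded ikeo-culf spans.

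\begin{untheorem}[{\cite[Theorem 14.1]{HKS}}]
If $M$ is $2$-Segal, standard, and completely sturdy, and has indecomposable identities, then the free decomposition space $J(M)$ on its nondegenerate simplices is terminal in $\Grc(M)$.
\end{untheorem}

For standard $2$-Segal $M$, completely sturdy means that $s_0\colon M_0\to M_1$ is the inclusion of a summand. Taking $M=B\N$ gives the decomposition space $Q=J(B\N)$ of quasisymmetric functions.
\end{blanko}

In this paper $M$ is \emph{any} $2$-Segal presheaf. In the four theorems below, presheaves take values in a \emph{topos}, by which we always mean either a Grothendieck $1$-topos or an $\infty$-topos.

\begin{blanko}[Grounded gradings]
Call a grading $X\to M$ \emph{grounded} if $X_0\simeq X_\T\times_{M_\T}M_0$. For $M=B\N$ this says that the zeta function agrees with the counit in degree zero. Conservative gradings are grounded, but groundedness puts no condition on the underlying simplicial map.

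A general $M$ has no usable object of nondegenerate simplices. We define $J(M)$ as a relative James construction \cite{James}, with
\[
J(M)_1=\colim_n\big(M_n\times_{M_1^n}M_\T^n\big),
\]
the colimit being taken along degeneracy maps. For standard $M$ this is the object considered in \cite{HKS}.
\end{blanko}

\begin{letterthm}\label{A}
For every $2$-Segal $M$, the presheaf $J(M)$ is terminal among $2$-Segal presheaves with a grounded $M$-grading.
\end{letterthm}

In particular the universal property of $Q$ requires no connectedness assumption. The condition on the grading can also be dropped altogether, at the price of a larger terminal object.

\begin{letterthm}\label{B}
For every $2$-Segal $M$, there is a terminal object $L(M)$ among all $M$-graded $2$-Segal presheaves $X$ for which $X_0\to X_\T$ is a monomorphism. If $M$ is a decomposition space with its standard zeta function, then $L(M)$ is the free decomposition space on all the simplices of $M$.
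\end{letterthm}

The monomorphism condition is part of the definition of a zeta function in \cite[5.4]{HKS}. It is automatic in a $1$-topos, and over spaces it cannot be omitted (Remark~\ref{rem L}).

\begin{blanko}[Conservative gradings]
For the original category $\Grc(M)$ some hypothesis is unavoidable, and we determine it exactly. A decomposition space with its standard zeta function is \emph{conical} if every $2$-simplex with degenerate long edge has degenerate short edges. Definition~\ref{def conical} gives the general form of this condition.
\end{blanko}

\begin{letterthm}\label{C}
Let $M$ be $2$-Segal. Then $\Grc(M)$ has a terminal object if and only if $M$ is conical. In that case the terminal object is an explicit pushout $K(M)$, which agrees with $J(M)$ when $M_0\to M_\T$ and $M_0\to M_1$ are monomorphisms.
\end{letterthm}

Thus there is no universal conservatively $\Z$-graded decomposition space. For the bar construction on the circle group there is one, but it is not $J(M)$ (Example~\ref{ex conical}).

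\begin{blanko}[Multiplication]
The Hopf-algebraic half of the Aguiar--Bergeron--Sottile theorem is left for future work in \cite{HKS}. If $M$ is a monoid, then graded presheaves can be multiplied, and an algebra for the resulting monoidal structure is an objective graded bialgebra with a character.
\end{blanko}

\begin{letterthm}\label{D}
Let $\OO$ be a one-coloured $\infty$-operad and $M$ a $2$-Segal $\OO$-monoid. Then $L(M)$ has a unique $\OO$-algebra structure, and it is the terminal $\OO$-algebra in the category of Theorem~\ref{B}. The same holds for $J(M)$ in the category of Theorem~\ref{A} if the operations of $M$ are grounded, and for $K(M)$ in $\Grc(M)$ if they are conservative and $M$ is conical.

In particular, $Q$ has a unique $E_\infty$-structure, its product is the quasi-shuffle, and it is terminal among $E_n$-algebras with a grounded $B\N$-grading for all $1\le n\le\infty$.
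\end{letterthm}

Antipodes involve signs and do not exist at the level of spans (Remark~\ref{rem antipode}), so a bialgebra statement is the appropriate one here.

\begin{blanko}[Descent]
The construction $J$ involves left Kan extension along the inclusion $\kk\colon\Tcontr\to\Tsimpl$ of the contractive maps. After \cite[Theorem 11.1]{HKS} it is asked whether $\kk_!$ identifies culf maps to $B$ with culf maps to $\kk_!B$ for every $B$. We show that it does in every topos (Theorem~\ref{descent}), but not in every base category allowed there (Example~\ref{ex graphs}). In an $\infty$-topos this follows from descent for colimits. In a $1$-topos, where descent generally fails, we need a special property of the category of finite linear orders and injections.

Given this result, the proof of Theorem~\ref{A} follows the plan of \cite[Lemma 14.3]{HKS}. Theorem~\ref{C} requires a second descent statement: the space of graded spans into an ikeo object over $M$ turns colimits of such objects into limits (Theorem~\ref{ikeo descent}).
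\end{blanko}

\begin{blanko}[Related work]
Over a field, Foissy \cite{Foissy} has constructed a terminal object among graded bialgebras with a character, without assuming connectedness. It is a graded Sweedler dual, consisting of certain functions on words in $\N$. Theorem~\ref{B} for $M=B\N$ is an objective counterpart. Since spans allow infinite sums and have no signs, neither result specializes to the other.

The link between van Kampen colimits and spans is due to Heindel and Soboci\'nski \cite{HS}. Deducing multiplicativity from the universal property of a coalgebra is a classical argument \cite{NR,ABS}, of which Section~\ref{sec bialg} is the homotopy-coherent form. The decomposition space $Q$ originates in unpublished work of G\'alvez-Carrillo, Kock, and Tonks (see \cite{HK,HKS}). We have not seen that manuscript and claim no priority for the quasi-shuffle span itself.
\end{blanko}

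\begin{blanko}[Overview]
Section~\ref{sec background} fixes notation and lists the results of \cite{HKS} that we use. Sections~\ref{sec OI} and~\ref{sec descent} establish descent for culf maps. Theorems~\ref{A} and~\ref{B} follow in Sections~\ref{sec grounded} and~\ref{sec all}. Section~\ref{sec ikeo} studies colimits of ikeo maps, in preparation for the proof of Theorem~\ref{C} in Section~\ref{sec cons}. Section~\ref{sec bialg} proves Theorem~\ref{D}.
\end{blanko}

\begin{blanko}[Base category assumptions]\label{base}
As in \cite{HKS}, the base $\E$ is a complete and cocomplete $\infty$-category with universal colimits, extensive for small sums. We say explicitly when it must be a topos. We write $\pre(\mathcal C)$ for $\E$-valued presheaves on $\mathcal C$, and $\spaces$ for spaces.

By universality, a map over $\colim B_i$ is an equivalence as soon as its pullback to each $B_i$ is one. In a topos we may also test equivalences, and inclusions of subobjects, after pullback along an effective epimorphism.
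\end{blanko}

\section{Presheaves, gradings, and spans}\label{sec background}

Apart from grounded maps and the larger categories of gradings, the notions in this section come from \cite{GKT1,HKS}.

\begin{blanko}[Shape categories]
The category $\Tsimpl$ is obtained from $\simpl$ by factoring $\sigma^0\colon[1]\to[0]$ as
\[
[1]\xrightarrow{\ \varphi\ }\T\xrightarrow{\ \varsigma\ }[0].
\]
This construction is a pushout of $\infty$-categories \cite[Proposition A.1]{HKS}. Hence $X\in\pre(\Tsimpl)$ amounts to a simplicial object $\un X$ and a factorization $X_0\to X_\T\to X_1$ of $s_0$, and maps have the matching description. We write $X=(\un X,X_\T)$.

The \emph{active} maps are generated by the inner cofaces, the codegeneracies, $\varphi$, and $\varsigma$. The subcategory $\kk\colon\Tcontr\hookrightarrow\Tsimpl$ is generated by the outer cofaces, the codegeneracies, $\varphi$, and $\varsigma$. A presheaf on either category is \emph{standard} if it inverts $\varphi$.

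An active map $[r]\to[m]$ is the same as a list $(m_1,\dots,m_r)$ of natural numbers with sum $m$. A simplicial object or $\Tsimpl$-presheaf $X$ is \emph{$2$-Segal} if and only if
\begin{equation}\label{2segal}
X_m\longrightarrow X_r\times_{X_1^r}\textstyle\prod_{i=1}^rX_{m_i}
\end{equation}
is an equivalence for all of these maps \cite[Proposition 6.9]{GKT1}.
\end{blanko}

\begin{blanko}[Four classes of maps]
A map $Y\to X$ of presheaves on $\Tsimpl$ or $\Tcontr$ is
\begin{itemize}
\item \emph{culf} if it is cartesian on active maps;
\item \emph{conservative} if it is cartesian on codegeneracies and on $\varsigma$;
\item \emph{grounded} if it is cartesian on $\varsigma$;
\item \emph{ikeo} if $Y_\T\to X_\T$ and $Y_n\to X_n\times_{X_1^n}Y_1^n$, for $n\geq0$, are equivalences.
\end{itemize}
For simplicial maps one omits the conditions involving $\T$. Each class is closed under composition, products, and pullback. Each also satisfies \emph{cancellation}: if $g$ and $gf$ belong to it, so does $f$. Culf, conservative, and ikeo maps are all grounded.
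\end{blanko}

\begin{blanko}[Categories of graded presheaves]
For $M\in\pre(\Tsimpl)$, the $2$-Segal presheaves over $M$, with their ikeo and culf maps, form an adequate triple \cite{Barwick,HHLN}. Let $\Sp(M)$ be its span $\infty$-category. Thus $\map_{\Sp(M)}(X,Y)$ is the space of those $W\to X\times_MY$ for which $W\to X$ is ikeo and $W\to Y$ is culf. We use three full subcategories:
\begin{align*}
\Grc(M)&:\quad X\to M\text{ is conservative},\\
\Grg(M)&:\quad X\to M\text{ is grounded},\\
\Gra(M)&:\quad X_0\to X_\T\text{ is a monomorphism}.
\end{align*}
The first is the category $\mathsf{Gr}(M)$ of \cite{HKS}.
\end{blanko}

\begin{blanko}[Results used from \cite{HKS}]
The following hold under the assumptions of \ref{base}.
\begin{enumerate}
\item[(F1)] For $A\in\pre(\Tcontr)$ we have $(\kk_!A)_\T=A_\T$ and $(\kk_!A)_r=\colim A_m$. The colimit runs over active maps $[r]\to[m]$, with degeneracies as transition maps. Its indexing category is $((\simpl^-)^\op)^r$, where $\simpl^-\subset\simpl$ consists of the surjections \cite[Lemma 10.2 and \S13]{HKS}.
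\item[(F2)] For $X\in\pre(\Tsimpl)$ there is a terminal map $SX\to\kk^*X$ from a standard $\Tcontr$-presheaf, and it is ikeo. Thus $(SX)_n=X_n\times_{X_1^n}X_\T^n$. Every ikeo map between standard presheaves is an equivalence \cite[\S9, Proposition 9.4 and Lemma 9.6]{HKS}.
\item[(F3)] If $X$ is $2$-Segal and $A\to\kk^*X$ is ikeo, then $\kk_!A\to X$ is ikeo \cite[Lemma 13.2]{HKS}.
\item[(F4)] Suppose that $B\in\pre(\Tcontr)$ is standard, that it sends pushouts of codegeneracies along outer cofaces to pullbacks, and that its degeneracies are inclusions of summands. Then $\kk_!B$ is the free decomposition space \cite{HK} on the nondegenerate part $\vec B$, so that $(\kk_!B)_1=\sum_n\vec B_n$. Moreover $\kk_!$ is an equivalence from culf maps over $B$ to culf maps over $\kk_!B$ \cite[Propositions 7.7, 10.3, 12.1 and Theorem 11.1]{HKS}.
\end{enumerate}
By (F2) and cancellation, the space of ikeo maps $A\to\kk^*X$ with $A$ standard is contractible, and $S$ inverts ikeo maps.
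\end{blanko}

\begin{lemma}\label{ikeo over}
Let $X$ be $2$-Segal.
\begin{enumerate}
\item If $Y\to X$ is ikeo, then $Y$ is $2$-Segal.
\item If $A\to\kk^*X$ is ikeo, and a surjection $[r]\to[m]$ collapses the set $I$ of principal edges, then $A_m\simeq A_r\times_{A_1^I}A_0^I$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an active map $[r]\to[m]$, the ikeo condition and \eqref{2segal} give
\[
Y_m\simeq X_m\times_{\prod X_{m_i}}\textstyle\prod Y_{m_i}\simeq X_r\times_{X_1^r}\prod Y_{m_i}\simeq Y_r\times_{Y_1^r}\prod Y_{m_i}.
\]
This proves (1). If $[r]\to[m]$ is surjective, the computation only involves maps of $\Tcontr$ and each $m_i$ is $0$ or $1$, so it also proves (2).
\end{proof}

Consequently, a map between $2$-Segal presheaves, or between presheaves as in (2), is cartesian on all codegeneracies once it is cartesian on $\sigma^0\colon[1]\to[0]$.

\section{Colimits along degeneracy maps}\label{sec OI}

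Say that $\mathcal I$-colimits are \emph{van Kampen} in $\E$ if, for every cartesian transformation $A\to B$ of $\mathcal I$-diagrams, the maps
\begin{equation}\label{vk}
A_i\longrightarrow B_i\times_{\colim B}\colim A
\end{equation}
are equivalences. In this section we verify this for the colimits in (F1).

Sending $[n]$ to its set of principal edges identifies $(\simpl^-)^\op$ with the category $\OI$ of finite, possibly empty, linear orders and order-preserving injections. We study $\OI$-diagrams of sets through the group $G$ of order automorphisms of $\Q$. A finite set $E\subset\Q$ \emph{supports} an element $x$ of a $G$-set if every automorphism fixing $E$ pointwise fixes $x$. The next lemma is classical, from Mostowski's ordered model of set theory \cite[\S4.5]{Jech}; we include the short proof.

\begin{lemma}\label{support}
An element with a finite support has a least finite support.
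\end{lemma}
\begin{proof}
Let $E$ and $E'$ support $x$, and let $q\in E\setminus E'$. It suffices to show that $E\setminus\{q\}$ supports $x$. Let $H$ be its pointwise stabilizer. The orbit $Hq$ is an open interval, and $H$ acts transitively on pairs $s<t$ in it. For $h\in H$, the element $hx$ depends only on $t=hq$; call it $x_t$. The relation $x_s=x_t$ is $H$-invariant. Some $h\in H$ fixes $E'$ pointwise and moves $q$, so this relation holds for one pair of distinct points, and hence for all. Thus $H$ fixes $x$.
\end{proof}

\begin{proposition}\label{OI vk}
In a topos, $\OI^r$-colimits are van Kampen for every $r\geq0$.
\end{proposition}
\begin{proof}
In an $\infty$-topos all colimits are van Kampen \cite[Theorem 6.1.3.9]{HTT}. A Grothendieck $1$-topos is a left exact localization of a category of presheaves of sets, where limits and colimits are pointwise. It therefore remains to treat sets.

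Let $r=1$. Every span in $\OI$ can be completed to a commutative square. Hence two elements $x,x'$ of an $\OI$-diagram agree in the colimit if and only if $fx=gx'$ for some maps $f,g$ with a common target.

For surjectivity of \eqref{vk}, let $a'\in A_j$ lie over $b'$, and suppose $fb=gb'$ with $b\in B_i$. Since $A\to B$ is cartesian, $ga'=fa$ for some $a$ over $b$, and this $a$ is the required preimage.

For injectivity, put $A_\Q=\colim_{E\subset\Q}A_E$, a filtered colimit over finite subsets, and define $B_\Q$ likewise. These are $G$-sets, and $A_E=B_E\times_{B_\Q}A_\Q$. We claim that the stabilizer of any $c\in B_\Q$ acts trivially on the fibre over $c$. Choose $E$ so that $c$ comes from $B_E$. Every element of the fibre then comes from $A_E$, and is supported by $E$. The union of the least supports of these elements is therefore a finite set, and it is invariant under the stabilizer of $c$. An order automorphism preserving a finite set fixes it pointwise, which proves the claim.

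Now let $a,a'\in A_i$ lie over $b$, with $fa=ga'$ for maps $f,g\colon i\to E$. We may take $E\subset\Q$. Choose $h\in G$ with $hf=g$. Then $h$ fixes $fb=gb$ in $B_\Q$, so the claim gives
\[
ga=hfa=fa=ga'\quad\text{in }A_\Q.
\]
As $g$ is injective on the fibre over $b$, we get $a=a'$.

The case $r=0$ is trivial. To conclude by induction, suppose that $\mathcal I$-colimits and $\mathcal J$-colimits are van Kampen, and let $A\to B$ be cartesian over $\mathcal I\times\mathcal J$. Write $A'\to B'$ for its colimit in the first variable, so that $A_{ij}=B_{ij}\times_{B'_j}A'_j$. For $j\to j'$, the map $A'_j\to B'_j\times_{B'_{j'}}A'_{j'}$ pulls back over each $B_{ij}$ to the equivalence $A_{ij}\to B_{ij}\times_{B_{ij'}}A_{ij'}$. Hence $A'\to B'$ is cartesian, and the hypothesis on $\mathcal J$ applies to it.
\end{proof}

\section{Culf maps under left Kan extension}\label{sec descent}

For $B\in\pre(\Tcontr)$, the functor $\kk_!\colon\pre(\Tcontr)_{/B}\to\pre(\Tsimpl)_{/\kk_!B}$ has the right adjoint
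\[
RW=B\times_{\kk^*\kk_!B}\kk^*W,
\]
which takes culf maps to culf maps.

\begin{theorem}\label{descent}
Let $\E$ be a topos. For every $B\in\pre(\Tcontr)$, this adjunction restricts to an equivalence
\[
\pre(\Tcontr)^\culf_{/B}\simeq\pre(\Tsimpl)^\culf_{/\kk_!B}.
\]
\end{theorem}
\begin{proof}
A culf map $A\to B$ induces a cartesian transformation between the diagrams of (F1). By Proposition~\ref{OI vk}, every active map $[r]\to[m]$ therefore gives a pullback square
\begin{equation}\label{legs}
\begin{tikzcd}
A_m\ar[r]\ar[d]&(\kk_!A)_r\ar[d]\\
B_m\ar[r]&(\kk_!B)_r.
\end{tikzcd}
\end{equation}
Taking identity maps, and using $(\kk_!A)_\T=A_\T$, we see that the unit $A\to R\kk_!A$ is an equivalence.

Next we show that $\kk_!A\to\kk_!B$ is culf. For an active map $[q]\to[r]$, consider
\[
(\kk_!A)_r\longrightarrow(\kk_!B)_r\times_{(\kk_!B)_q}(\kk_!A)_q.
\]
Pull it back along the colimit leg $B_m\to(\kk_!B)_r$ of an active map $[r]\to[m]$. By \eqref{legs}, applied to $[r]\to[m]$ and to $[q]\to[m]$, the result is the identity of $A_m$. So the displayed map is an equivalence. The square for $\varphi$ is the composite of the corresponding square for $A\to B$ with \eqref{legs} for $\id_{[1]}$, so it is a pullback. The square for $\varsigma$ follows by cancellation from those for $\varphi$ and $\sigma^0$.

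Finally, let $W\to\kk_!B$ be culf. Naturally in the active map $[r]\to[m]$, we have
\[
(RW)_m=B_m\times_{(\kk_!B)_m}W_m\simeq B_m\times_{(\kk_!B)_r}W_r.
\]
Taking colimits gives $(\kk_!RW)_r\simeq W_r$. Also $(\kk_!RW)_\T=W_\T$, so the counit is an equivalence.
\end{proof}

\section{Grounded gradings}\label{sec grounded}

\begin{definition}
For a $2$-Segal presheaf $X$, put $J(X)=\kk_!SX$.
\end{definition}

By (F2), (F3), and Lemma~\ref{ikeo over}, the natural map $J(X)\to X$ is ikeo and $J(X)$ is $2$-Segal. In particular $J(M)$ is an object of $\Grg(M)$. In \cite{HKS} the symbol $J(X)$ means $\kk_!\kk^*X$; the two agree when $X$ is standard.

\begin{theorem}\label{main}
Let $M$ be $2$-Segal. Assume that $\E$ is a topos, or else that $M_0\to M_\T$ is the inclusion of a summand. For $X\in\Sp(M)$, the space $\map_{\Sp(M)}(X,J(M))$ is contractible if $X\to M$ is grounded, and empty otherwise. In the first case the unique span is
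\[
X\longleftarrow J(X)\longrightarrow J(M).
\]
\end{theorem}
\begin{proof}
Put $B=SM$. The conclusion of Theorem~\ref{descent} holds for $B$ under either assumption. Indeed, under the second, Lemma~\ref{ikeo over}(2) shows that (F4) applies, and the inverse equivalence is necessarily the right adjoint $R$.

A culf map $W\to J(M)$ is therefore uniquely of the form $\kk_!(A\to B)$ with $A\to B$ culf. By adjunction, a map $W\to X$ over $M$ is then a commutative square
\[
\begin{tikzcd}
A\ar[r]\ar[d]&B\ar[d]\\
\kk^*X\ar[r]&\kk^*M.
\end{tikzcd}
\]

We claim that $W\to X$ is ikeo if and only if $A\to\kk^*X$ is. One direction is (F3). For the other, the unit $B\to\kk^*\kk_!B$ is ikeo by cancellation over $\kk^*M$. Since $A\simeq R\kk_!A$, the unit $A\to\kk^*\kk_!A$ is a pullback of it, and is ikeo too. Composing with $\kk^*W\to\kk^*X$ proves the claim.

So our mapping space is the space of such squares with culf top map and ikeo left map. In each of them $A$ is standard, because $B$ is. Consider the larger space of squares in which we only ask that $A$ be standard and the left map be ikeo. By the universal property of $SM$, this is the space of ikeo maps from a standard presheaf to $\kk^*X$. It is contractible, with $A=SX$.

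It remains to decide when $SX\to SM$ is culf. Both presheaves are standard, so by Lemma~\ref{ikeo over}(2) this happens exactly when the map is cartesian on $\sigma^0\colon[1]\to[0]$. That condition reads $X_0\simeq X_\T\times_{M_\T}M_0$.
\end{proof}

This proves Theorem~\ref{A}. The second alternative contains \cite[Theorem 14.1]{HKS} over every base considered there, since under the hypotheses of that theorem $J(M)\to M$ is conservative \cite[Lemma 13.6]{HKS}.

\begin{example}\label{ex graphs}
The two alternatives cannot both be dropped. Let $\E$ be the category of sets with a reflexive symmetric relation $\sim$. It is a complete and cocomplete quasitopos with disjoint sums, so it satisfies \ref{base}. Let $\un M=\un X$ be the terminal simplicial object. Let $M_\T=\{e,x,y\}$, pointed at $e$, with all elements related, and let $X_\T$ be the same with the relation between $x$ and $y$ removed. The map $X\to M$ is conservative.

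Suppose there were a span $X\leftarrow W\to J(M)$. The ikeo condition makes $W_1$ a monoid in $\E$, and $X_\T=W_\T\to W_1$ sends $e$ to its unit. Multiplying out $(x,e)\sim(e,y)$ shows that the images of $x$ and $y$ are related in $W_1$. But the culf condition gives $X_\T=W_1\times_{J(M)_1}M_\T$, which forces $x\sim y$ in $X_\T$. So there is no span. By the proof of Theorem~\ref{main}, the conclusion of Theorem~\ref{descent} fails in $\E$ for $B=SM$.
\end{example}

\section{Arbitrary gradings}\label{sec all}

From now on $\E$ is a topos. In this section we enlarge the zeta function of $M$ so that every grading becomes grounded.

\begin{blanko}[The presheaf $M^+$]
Let $M_\T^+$ be the partial map classifier of $M_0$ in $\E_{/M_\T}$, that is, the dependent product of $M_0$ along $\mathrm{true}\colon1\to\Omega$. A map $F\to M_\T^+$ over $M_\T$ is the same as a subobject $U\subset F$ together with a map $U\to M_0$ over $M_\T$. The identity of $M_0$ defines a monomorphism $M_0\to M_\T^+$, and $U$ is recovered as $F\times_{M_\T^+}M_0$. Put
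\[
M^+=(\un M,M_\T^+),\qquad L(M)=J(M^+),
\]
and grade $L(M)$ by the composite $L(M)\to M^+\to M$.
\end{blanko}

\begin{lemma}\label{lift}
For $X\in\Gra(M)$, the space of grounded lifts $X\to M^+$ of the grading is contractible.
\end{lemma}
\begin{proof}
A lift is a map $X_\T\to M_\T^+$ over $M_\T$ and under $X_0$. This is a subobject $U\subset X_\T$ containing $X_0$, with an extension to $U$ of the given map $X_0\to M_0$ over $M_\T$. The lift is grounded exactly when $U=X_0$, and then the extension is unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The map $L(M)_0\to L(M)_\T$ is $M_0\to M_\T^+$, so $L(M)$ belongs to $\Gra(M)$. Given $X\in\Gra(M)$, grade it over $M^+$ by Lemma~\ref{lift}.

For any span $X\leftarrow W\to L(M)$ over $M$ we have $W\in\Gra(M)$, since the left leg is ikeo. The two composites $W\to M^+$ are grounded lifts of the same grading. By Lemma~\ref{lift}, the space of homotopies between them over $M$ is contractible. Hence
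\[
\map_{\Sp(M^+)}(X,J(M^+))\longrightarrow\map_{\Sp(M)}(X,L(M))
\]
is an equivalence. Its source is contractible by Theorem~\ref{main}.

If $\E=\spaces$ and $M$ is standard, then $M_\T^+=M_0+M_1$, pointed by its first summand. The nondegenerate part of $(SM^+)_n$ is $M_n$, so (F4) gives the stated description, with $L(M)_1=\sum_nM_n$.
\end{proof}

\begin{remark}\label{rem L}
(1) The zeta functions of \cite[5.4]{HKS} live on complete decomposition spaces and also satisfy $X_0\simeq X_0\times_{X_1}X_\T$. The object $L(M)$ meets both requirements, so it is terminal in this smaller category as well. Indeed, the degeneracies of $SM^+$ are monomorphisms by Lemma~\ref{ikeo over}(2), so the map from the constant presheaf $M_0$ to $SM^+$ is culf. By Theorem~\ref{descent} so is $M_0\to L(M)$, and its squares for $\sigma^0$ and $\varphi$ are the two requirements.

(2) Over spaces, the whole category $\Sp(1)$ has no terminal object. A morphism from $X$ to $Y$ exhibits $X_0\to X_\T$ as a pullback of $Y_0\to Y_\T$. No single map has among its pullbacks the base points of the classifying spaces of all discrete groups, since their fibres are arbitrarily large.
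\end{remark}

\section{Colimits of ikeo maps}\label{sec ikeo}

In this section $M$ is a $2$-Segal \emph{simplicial} object. Let $\Ik(M)\subset\pre(\simpl)_{/M}$ be the full subcategory of ikeo maps; by cancellation all its morphisms are ikeo. Let $\Pt(M)$ be the category of factorizations $M_0\to P\to M_1$ of $s_0$. There are functors
\[
U\colon\Ik(M)\to\Pt(M),\quad UY=Y_1,\qquad\text{and}\qquad P\mapsto J_P\coloneq\un{J(M,P)}.
\]

\begin{lemma}\label{free}
The functor $P\mapsto J_P$ is left adjoint to $U$. The category $\Ik(M)$ is cocomplete, and its sifted colimits are computed in $\pre(\simpl)$. A functor from $\Ik(M)$ to a cocomplete $\infty$-category preserves colimits provided it preserves sifted colimits and its composite with $P\mapsto J_P$ preserves finite coproducts.
\end{lemma}
\begin{proof}
If $Y'\to M'$ is an ikeo map of $2$-Segal $\Tsimpl$-presheaves, then $SY'\simeq SM'$. Hence
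\[
\map_{/M'}(J(M'),Y')\simeq\map_{/\kk^*M'}(SM',\kk^*Y')\simeq\map_{/SM'}(SM',SY')
\]
is contractible. Now consider the map $\map(J_P,Y)\to\map(P,UY)$ given by restriction along $P\to(J_P)_1$. A point $u\colon P\to UY$ defines an ikeo map $(Y,P)\to(M,P)$, and the fibre over $u$ is the space of maps $J(M,P)\to(Y,P)$ over $(M,P)$. We have just shown this to be contractible, which proves the adjunction.

Sifted colimits commute with finite products and with base change, so they preserve the condition $Y_n\simeq M_n\times_{M_1^n}Y_1^n$. Thus $\Ik(M)$ has sifted colimits and $U$ preserves them. As $U$ also reflects equivalences, every $Y$ is the realization of a simplicial object $Y^{(\bullet)}$ in $\Ik(M)$ whose terms have the form $J_P$ \cite[Proposition 4.7.3.14]{HA}.

Finite coproducts of objects $J_P$ exist by adjunction. Therefore $Y\amalg Z$ exists, as the realization of $Y^{(\bullet)}\amalg Z^{(\bullet)}$, and a functor as in the statement preserves it. Such a functor also preserves the initial object $J_{M_0}$. Finite coproducts and sifted colimits generate all colimits.
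\end{proof}

By \eqref{2segal} with all $m_i=0$, the initial object $J_{M_0}$ is the constant simplicial object $M_0$.

\begin{lemma}\label{basechange}
For a culf map $g\colon M'\to M$, pullback $g^*\colon\Ik(M)\to\Ik(M')$ preserves colimits, and $g^*J_P\simeq J_{g^*P}$, where $g^*P=M'_1\times_{M_1}P$.
\end{lemma}
\begin{proof}
We have $M'_n\simeq M'_1\times_{M_1}M_n$ for all $n\ge0$. The case $n=0$ shows that $g^*\colon\Pt(M)\to\Pt(M')$ preserves colimits. In degree $1$ the comparison $J_{g^*P}\to g^*J_P$ is
\[
\colim_n\big(M'_n\times_{M_1^n}P^n\big)\longrightarrow M'_1\times_{M_1}\colim_n\big(M_n\times_{M_1^n}P^n\big),
\]
which is an equivalence by universality. So the comparison is an equivalence. Since $g^*$ preserves sifted colimits, Lemma~\ref{free} applies.
\end{proof}

\begin{blanko}[Spaces of spans]
Fix a simplicial map $X\to M$ with $X$ $2$-Segal. For $Y\in\Ik(M)$, let $\Phi_X(Y)$ be the large space of simplicial ikeo-culf spans $X\leftarrow W\to Y$ over $M$. It is contravariant in $Y$ by pullback.

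For $P\in\Pt(M)$, let $Z_X(P)$ be the fibre over $X_0$ of the pullback map
\[
(\E_{/X_1\times_{M_1}P})^\simeq\longrightarrow(\E_{/X_1\times_{M_1}M_0})^\simeq.
\]
Its points are the factorizations $X_0\to F\to X_1$ equipped with a grounded map $(X,F)\to(M,P)$ extending $X\to M$. A map $u\colon P\to UY$ induces
\[
\rho_u\colon\Phi_X(Y)\longrightarrow Z_X(P),\qquad W\mapsto W_1\times_{Y_1}P,
\]
using $W_1\times_{Y_1}Y_0\simeq W_0\simeq X_0$. This is natural in the triple $(P,Y,u)$.
\end{blanko}

\begin{lemma}\label{fibre}
The fibre of $\rho_u$ over $F$ is $\map_{\Sp(M,P)}\big((X,F),(Y,P)\big)$. In particular $\Phi_X(J_P)\simeq Z_X(P)$, naturally in $P$.
\end{lemma}
\begin{proof}
The fibre product of $(X,F)$ and $(Y,P)$ over $(M,P)$ is $(X\times_MY,F)$. To extend $W\in\Phi_X(Y)$ to a span of $\Tsimpl$-presheaves with ikeo left leg, we must take $W_\T=F$ and choose a map $F\to W_1$ under $X_0\simeq W_0$ and over $X_1\times_{M_1}Y_1$. Equivalently, we choose a map $F\to W_1\times_{Y_1}P$ under $X_0$ and over $X_1\times_{M_1}P$. The right leg is culf exactly when this map is an equivalence. This identifies the fibre. For the unit $P\to UJ_P$, all fibres are contractible by Theorem~\ref{main}.
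\end{proof}

\begin{theorem}\label{ikeo descent}
If $\E$ is an $\infty$-topos, then $\Phi_X$ takes colimits in $\Ik(M)$ to limits.
\end{theorem}
\begin{proof}
We check the two conditions of Lemma~\ref{free}. Binary coproducts in $\Pt(M)$ are pushouts under $M_0$, and $Z_X$ takes them to products by descent in $\E$. Also $Z_X(M_0)$ is contractible. By Lemma~\ref{fibre}, this settles the condition on finite coproducts.

Let $Y=\colim Y^i$ be a sifted colimit. By descent in $\pre(\simpl)$, the assignment $W\mapsto(W^i)$, with $W^i=W\times_YY^i$, is an equivalence
\[
\pre(\simpl)_{/X\times_MY}\simeq\lim_i\pre(\simpl)_{/X\times_MY^i},
\]
and $W\simeq\colim W^i$. We must match the conditions on the two sides.

For an active map $[m]\to[n]$, the map $W_n\to Y_n\times_{Y_m}W_m$ pulls back over $Y^i_n$ to the corresponding map for $W^i$. So $W\to Y$ is culf if and only if every $W^i\to Y^i$ is.

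Each $W^i\to W$ is ikeo, being a pullback of $Y^i\to Y$. So if $W\to X$ is ikeo, every $W^i\to X$ is. The converse holds because $\Ik(X)$ is closed under sifted colimits.
\end{proof}

\section{Conservative gradings}\label{sec cons}

Let $M\in\pre(\Tsimpl)$ be $2$-Segal. We construct the candidate $K(M)$, show that it is terminal when $M$ is conical, and then show that this condition is necessary.

\begin{definition}\label{def conical}
Let $M_\T^\circ\subset M_\T$ be the image of $M_0$. For $r\geq0$, put
\[
D_r(M)=M_0\times_{M_1}(SM)_r=M_0\times_{M_1}M_r\times_{M_1^r}M_\T^r,
\]
where $M_r\to M_1$ is the long edge. This is the object of decompositions of an identity into $r$ factors labelled in $M_\T$. We call $M$ \emph{conical} if, for all $1\le i\le r$, the $i$th label $D_r(M)\to M_\T$ factors through $M_\T^\circ$.
\end{definition}

For standard $M$ the case $r=1$ is automatic, and the case $r=2$ implies the others by induction. This recovers the definition in the introduction. If $M$ is also complete, conical is the same as having indecomposable identities.

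\begin{blanko}[The presheaf $K(M)$]
The degreewise image of an ikeo map to $\un M$ is again ikeo over $\un M$, because images are stable under finite products and base change. Let $M^\circ\in\Ik(\un M)$ be the image of the constant simplicial object $M_0$. The map $M_\T^\circ\to M_1^\circ$ has an adjunct $J_{M_\T^\circ}\to M^\circ$. Form the following pushout in $\Ik(\un M)$:
\begin{equation}\label{pushout}
\begin{tikzcd}
J_{M_\T^\circ}\ar[r]\ar[d]&J_{M_\T}\ar[d]\\
M^\circ\ar[r]&K.
\end{tikzcd}
\end{equation}
Put $K(M)=(K,M_\T)$, using the composite $M_\T\to(J_{M_\T})_1\to K_1$. We obtain ikeo maps $J(M)\to K(M)\to M$.

If $M_0\to M_\T$ and $M_0\to M_1$ are monomorphisms, then both objects on the left of \eqref{pushout} are initial, and $K(M)\simeq J(M)$. This is always the case in a $1$-topos, since both maps have retractions.
\end{blanko}

\begin{lemma}\label{degenerate}
Let $X\to\un M$ be a conservative simplicial map with $X$ $2$-Segal. If $Y\in\Ik(\un M)$ and $Y_0\to Y_1$ is an effective epimorphism, then $\Phi_X(Y)$ is contractible.
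\end{lemma}
\begin{proof}
By \eqref{2segal}, each $Y_0\to Y_n$ is a pullback of $Y_0^n\to Y_1^n$, hence an effective epimorphism. The object $V=X\times_{\un M}Y$ is ikeo over $X$ and conservative over $Y$. For an active map $[m]\to[n]$, the map $V_n\to Y_n\times_{Y_m}V_m$ pulls back along $Y_0\to Y_n$ to the identity of $V_0$. So $V\to Y$ is culf, and $V\in\Phi_X(Y)$.

For any $W\in\Phi_X(Y)$, the map $W_n\to V_n$ pulls back along $Y_0\to Y_n$ to the equivalence $W_0\to X_0$. Thus every point of $\Phi_X(Y)$ is a terminal object of $\pre(\simpl)_{/V}$.
\end{proof}

\begin{proposition}\label{K terminal}
For $X\in\Grc(M)$, the space $\map_{\Sp(M)}(X,K(M))$ is contractible.
\end{proposition}
\begin{proof}
In a $1$-topos this is Theorem~\ref{main}, so let $\E$ be an $\infty$-topos. Lemma~\ref{degenerate} applies to $M^\circ$ by definition. It also applies to $J_{M_\T^\circ}$. Indeed, $(J_{M_\T^\circ})_1$ is covered by the objects $M_n\times_{M_1^n}(M_\T^\circ)^n$, and each of these is covered by $M_n\times_{M_1^n}M_0^n\simeq M_0$.

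By Theorem~\ref{ikeo descent}, the functor $\Phi_{\un X}$ takes \eqref{pushout} to a pullback. It follows that the first map in
\[
\Phi_{\un X}(K)\longrightarrow\Phi_{\un X}(J_{M_\T})\longrightarrow Z_{\un X}(M_\T)
\]
is an equivalence. By Lemma~\ref{fibre} the second is also an equivalence, and the fibre of the composite over $X_\T$ is the mapping space in question.
\end{proof}

\begin{proposition}\label{K cons}
If $M$ is conical, then $K(M)\to M$ is conservative.
\end{proposition}
\begin{proof}
Let $N\subset\un M$ be the image of $J_{M_\T}$. It is ikeo over $\un M$, hence $2$-Segal, and it contains $M^\circ$.

We first show that the inclusion $g\colon M^\circ\to N$ is culf. Every $[n]$ receives a unique active map from $[1]$, so it suffices to show that the subobject $N_n\times_{M_1}M_1^\circ$ of $M_n$ lies in $M_n^\circ$. By (F1), this subobject is covered by the composites $D_m(M)\to M_m\to M_n$, for active maps $[n]\to[m]$. As $M$ is conical, $D_m(M)\to M_m$ factors through $M_m\times_{M_1^m}(M_1^\circ)^m=M_m^\circ$. So the composites land in $M_n^\circ$, as required.

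The square \eqref{pushout} is also a pushout in $\Ik(\un M)_{/N}\simeq\Ik(N)$. Its two upper objects are unchanged if formed over $N$, because $J$ inverts ikeo maps. Apply $g^*$, which preserves the pushout by Lemma~\ref{basechange}. The object $g^*M_\T=M_\T\times_{M_1}M_1^\circ$ is covered by $D_1(M)$, so it equals $M_\T^\circ$. Hence the top map of \eqref{pushout} becomes an equivalence, and $g^*K\simeq M^\circ$.

Since $s_0$ factors through $M_1^\circ$, we obtain $K_1\times_{M_1}M_0\simeq M_0\simeq K_0$. So $K\to\un M$ is cartesian on $\sigma^0$, and therefore on all codegeneracies. The map $K(M)\to M$ is cartesian on $\varsigma$ because it is ikeo.
\end{proof}

\begin{proposition}\label{necessary}
If some $Y\in\Grc(M)$ receives a morphism from every object of $\Grc(M)$, then $M$ is conical.
\end{proposition}
\begin{proof}
Fix $1\le i\le r$, and let $X\leftarrow W\to Y$ be a morphism of $\Grc(M)$. Its left leg is ikeo, and conservative by cancellation. So $SW\simeq SX$ and $D_r(W)\simeq D_r(X)$. Its right leg is culf, so $(SW)_r\simeq W_1\times_{Y_1}(SY)_r$. Together these give
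\begin{equation}\label{Dr}
D_r(X)\simeq X_0\times_{Y_0}D_r(Y)
\end{equation}
for some map $X_0\to Y_0$.

For a nonempty set $I$, glue $I$ copies of $M_\T$ along $M_\T^\circ$:
\[
F_I=M_\T^\circ\amalg_{I\times M_\T^\circ}(I\times M_\T).
\]
By universality of colimits, $F_I\times_{M_\T}M_0\simeq M_0$. Thus $X^I=(\un M,F_I)$ belongs to $\Grc(M)$. There is only a set of homotopy classes of maps $M_0\to Y_0$. By \eqref{Dr}, the cardinality of $\pi_0\map(D_r(M),D_r(X^I))$ is therefore bounded independently of $I$.

Each $a\in I$ gives a section $\iota_a\colon M_\T\to F_I$ of the projection. Applying it to all the labels gives a map $D_r(M)\to D_r(X^I)$. For $I$ large, the maps given by two distinct elements $a,b$ must be homotopic. Then $\iota_a\lambda\simeq\iota_b\lambda$, where $\lambda\colon D_r(M)\to M_\T$ is the $i$th label.

Let $\chi\colon F_I\to\Omega$ be $\mathrm{true}$ on the copy indexed by $a$, and the characteristic map of $M_\T^\circ$ on the other copies. These maps agree on $M_\T^\circ$, so $\chi$ is well defined. Then $\chi\iota_b\lambda\simeq\chi\iota_a\lambda\simeq\mathrm{true}$, which says that $\lambda$ factors through $M_\T^\circ$.
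\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
If $M$ is conical, then $K(M)$ lies in $\Grc(M)$ by Proposition~\ref{K cons}, and is terminal by Proposition~\ref{K terminal}. The converse is Proposition~\ref{necessary}.
\end{proof}

\begin{example}\label{ex conical}
Let $\E=\spaces$.

(1) With its standard zeta function, $B\Z$ is not conical, so $\Grc(B\Z)$ has no terminal object. The larger category $\Grg(B\Z)$ has one, the decomposition space of words in nonzero integers.

(2) Let $M_n=(S^1)^n$ be the bar construction on the circle group, with its standard zeta function. It is not complete. As $S^1$ is connected, $M$ is conical, $M_\T^\circ=M_\T$, and $M^\circ=\un M$. So the terminal object of $\Grc(M)$ is $K(M)\simeq M$. In contrast, $J(M)_1$ is the James construction on $S^1$, which is the loop space of $S^2$ \cite{James}.
\end{example}

\section{Bialgebras}\label{sec bialg}

Let $\OO$ be a one-coloured $\infty$-operad, and let the $2$-Segal presheaf $M$ be an $\OO$-monoid for the cartesian product on $\pre(\Tsimpl)$. An $n$-ary operation $\omega$ gives a map $M^n\to M$, which we also denote by $\omega$.

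\begin{lemma}\label{monoidal}
The $\infty$-category $\Sp(M)$ is $\OO$-monoidal, with
\[
\otimes_\omega(X^1,\dots,X^n)=\big(X^1\times\dots\times X^n\to M^n\xrightarrow{\ \omega\ }M\big).
\]
This structure restricts to $\Gra(M)$. It restricts to $\Grg(M)$ if all the maps $\omega$ are grounded, and to $\Grc(M)$ if they are all conservative.
\end{lemma}
\begin{proof}
The formula defines an $\OO$-monoidal structure on $\pre(\Tsimpl)_{/M}$ \cite[Theorem 2.2.2.4]{HA}. The functors $\otimes_\omega$ preserve $2$-Segal objects, pullbacks, ikeo maps, and culf maps. So the adequate triple defining $\Sp(M)$ is an $\OO$-monoid in adequate triples. The span construction preserves products \cite[\S2]{HHLN}, which proves the first assertion. The three full subcategories are closed under the operations because monomorphisms, grounded maps, and conservative maps are closed under products and composition.
\end{proof}

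For the associative operad, an algebra $X$ has graded ikeo-culf spans $X\times X\leftarrow W\to X$ and $1\leftarrow V\to X$, which are coherently associative and unital. Thus its product and unit are coalgebra maps. At $\T$ these spans give $X_\T\times X_\T\simeq W_1\times_{X_1}X_\T$ and $1\simeq V_1\times_{X_1}X_\T$, so the zeta function is a character. This is what we mean by an objective graded bialgebra with a character. The monoidal decomposition spaces of \cite[\S9]{GKT1}, with compatible grading and zeta function, are the case in which the left legs are equivalences.

\begin{proof}[Proof of Theorem~\ref{D}]
If an $\OO$-monoidal $\infty$-category has a terminal object, then so does its category of $\OO$-algebras, and an algebra is terminal exactly when its underlying object is \cite[\S3.2.2]{HA}. In particular the space of algebra structures on the terminal object is contractible. By Lemma~\ref{monoidal}, this applies to the terminal objects of Theorems~\ref{A}, \ref{B}, and~\ref{C}.

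When the operations are grounded, we can identify the structure on $J(M)$. Consider the span
\begin{equation}\label{mult}
J(M)^n\xleftarrow{\ (J(\mathrm{pr}_i))_i\ }J(M^n)\xrightarrow{\ J(\omega)\ }J(M).
\end{equation}
It lies over $M$ by naturality of $J(X)\to X$. Its left leg is ikeo by cancellation over $M^n$, and its right leg is culf by Theorem~\ref{main}. By terminality, it is the operation $\omega$ on $J(M)$.

Now $B\N$ is a commutative monoid whose operations are conservative, since a sum of natural numbers vanishes only when every term does. So all of this applies to $Q$. For the binary product, (F4) shows that in degree $1$ the apex of \eqref{mult} is the set of words
\[
\binom{a_1}{b_1}\cdots\binom{a_r}{b_r}
\]
whose letters are nonzero columns in $\N^2$. The left leg returns the two rows with their zeros deleted, and the right leg returns $(a_1+b_1,\dots,a_r+b_r)$. This is the quasi-shuffle product.
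\end{proof}

\begin{example}
For $M=B\N$, the set $M_\T^+$ is $\N$ with a new unit adjoined. This makes $M^+$ a commutative monoid over $M$ with grounded operations. Applying \eqref{mult} to $M^+$ shows that $L(B\N)$ consists of words in $\N$, with deconcatenation and quasi-shuffle. Its cardinality is the bialgebra of weak composition quasisymmetric functions of Guo, Thibon, and Yu \cite{GTY}. The universal spans into it need not have finite fibres, so they need not define linear maps.
\end{example}

\begin{remark}\label{rem antipode}
No span $\mathsf S$ from $Q_1$ to itself is an antipode. On the empty word, the antipode equation would force $\mathsf S$ to fix the empty word. On the word $(1)$, it would then say that the sum of $\mathsf S(1)$ and a point is empty.

Antipodes appear after taking cardinality. Under the finiteness conditions of \cite[\S15]{HKS}, imposed also on the product and unit spans, the universal span into $Q$ becomes the Aguiar--Bergeron--Sottile map, and Theorem~\ref{D} says that it is a bialgebra map. A bialgebra map between Hopf algebras preserves antipodes, so it is a map of Hopf algebras whenever its source is one.
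\end{remark}

\begin{thebibliography}{HHLN23}

\bibitem[ABS06]{ABS}
M.~Aguiar, N.~Bergeron, and F.~Sottile, \emph{Combinatorial Hopf algebras and generalized Dehn--Sommerville relations}, Compos. Math. \textbf{142} (2006), 1--30.

\bibitem[Bar17]{Barwick}
C.~Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. \textbf{304} (2017), 646--727.

\bibitem[DK19]{DK}
T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal spaces}, Lecture Notes in Math., vol. 2244, Springer, 2019.

\bibitem[Foi26]{Foissy}
L.~Foissy, \emph{Two graded terminal bialgebras}, 2026, arXiv:2612.13228.

\bibitem[GKT18]{GKT1}
I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I: Basic theory}, Adv. Math. \textbf{331} (2018), 952--1015.

\bibitem[Ges84]{Gessel}
I.~M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math., vol.~34, Amer. Math. Soc., 1984, pp.~289--317.

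\bibitem[G\"od24]{Godicke}
J.~G\"odicke, \emph{An $\infty$-category of $2$-Segal spaces}, 2024, arXiv:2407.13357.

\bibitem[GTY17]{GTY}
L.~Guo, J.-Y. Thibon, and H.~Yu, \emph{Weak composition quasi-symmetric functions, Rota--Baxter algebras and Hopf algebras}, 2017, arXiv:1702.08011.

\bibitem[HK25]{HK}
P.~Hackney and J.~Kock, \emph{Free decomposition spaces}, Collect. Math. \textbf{76} (2025), 575--599.

\bibitem[HKS26]{HKS}
P.~Hackney, J.~Kock, and J.~Steinebrunner, \emph{The universal property of the decomposition space of quasisymmetric functions}, 2026, arXiv:2611.08063.

\bibitem[HHLN23]{HHLN}
R.~Haugseng, F.~Hebestreit, S.~Linskens, and J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math. Sigma \textbf{11} (2023), e111.

\bibitem[HS11]{HS}
T.~Heindel and P.~Soboci\'nski, \emph{Being Van Kampen is a universal property}, Log. Methods Comput. Sci. \textbf{7} (2011), arXiv:1101.4594.

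\bibitem[Hof00]{Hoffman}
M.~E. Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. \textbf{11} (2000), 49--68.

\bibitem[Jam55]{James}
I.~M. James, \emph{Reduced product spaces}, Ann. of Math. (2) \textbf{62} (1955), 170--197.

\bibitem[Jec73]{Jech}
T.~J. Jech, \emph{The axiom of choice}, North-Holland, 1973.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies, vol. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017, available from the author's webpage.

\bibitem[NR79]{NR}
K.~Newman and D.~E. Radford, \emph{The cofree irreducible Hopf algebra on an algebra}, Amer. J. Math. \textbf{101} (1979), 1025--1045.

\end{thebibliography}

\end{document}
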